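\documentclass[12pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\U}{\mathbb U}
\newcommand{\SQS}{{\rm SQS}(\mathbb R)}
\newcommand{\SSR}{{\rm SS}(\mathbb R)}

\begin{document}

\title[Strongly symmetric homeomorphisms by rescaling]{Composition and barycentric extension of strongly symmetric homeomorphisms by rescaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 30C62; Secondary 30H35, 26A46}
\keywords{strongly symmetric homeomorphism, VMO function, $A_\infty$-weight, total variation, Carleson measure, barycentric extension}

\begin{abstract}
Wei and Matsuzaki proved that $g\circ h^{-1}$ is strongly symmetric on the real line whenever $g$ and $h$ are and $h^{-1}$ is uniformly continuous. We reduce this theorem to the triangle inequality for total variation, using no result from the theory of BMO. We also give short direct proofs of their two companion theorems, on the composition of quasiconformal mappings and on the barycentric extension. The last of these is obtained for every strongly symmetric homeomorphism, with no hypothesis of uniform continuity.
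\end{abstract}

\maketitle

\section{Introduction and statement of the results}

The VMO Teichm\"uller space is built from strongly symmetric homeomorphisms, that is, from locally absolutely continuous homeomorphisms $h$ such that $h'$ is an $A_\infty$-weight and $\log h'$ has vanishing mean oscillation. On the unit circle these maps form a group. The corresponding class $\SSR$ on the real line, introduced by Shen \cite{Sh}, does not \cite{WM19}, since a homeomorphism of $\R$ may send arbitrarily short intervals to long ones. Wei and Matsuzaki \cite[Theorem 1]{WM} showed that nothing else can go wrong.

\begin{theorem}\label{main}
Let $g$ and $h$ belong to $\SSR$, and suppose that $h^{-1}$ is uniformly continuous. Then $g\circ h^{-1}$ belongs to $\SSR$.
\end{theorem}

Two proofs are given in \cite{WM}. One follows Anderson, Becker and Lesley \cite{ABL} and deduces from the John--Nirenberg inequality that composition with $h^{-1}$ preserves VMO. The other passes through quasiconformal extensions. One can also combine Jones' theorem on composition operators on BMO \cite{Jo} with Sarason's density theorem \cite{Sa}, as is done for related classes in \cite{LS}.

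The proof below needs none of these results. Let $h_I$ be the restriction of $h$ to an interval $I$, rescaled to a homeomorphism of $[0,1]$. By Vitali's convergence theorem, the VMO condition says that $h_I$ tends to the identity in total variation as $|I|\to0$. Total variation is unchanged by a change of parameter, so Theorem \ref{main} becomes a triangle inequality. The closest antecedent of this point of view is the work of Korey \cite{Ko}, who extended the Coifman--Fefferman description of $A_\infty$ as an equivalence relation to weights whose bounds become optimal at small scales.

The second theorem of \cite{WM} is the analogue on the upper half-plane $\U$. Here $\mathcal M(\U)$ and $\mathcal M_0(\U)$ consist of the Beltrami coefficients $\mu$ for which $|\mu|^2dxdy/y$ is a Carleson measure and a vanishing Carleson measure, respectively, and $\mu_F=F_{\bar z}/F_z$.

\begin{theorem}\label{chain}
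Let $G,H:\U\to\U$ be quasiconformal homeomorphisms, where $H$ is bi-Lipschitz in the hyperbolic metric and has boundary map $h$.
\begin{enumerate}
\item If $\mu_G,\mu_H\in\mathcal M(\U)$, then $\mu_{G\circ H^{-1}}\in\mathcal M(\U)$.
\item If $\mu_G,\mu_H\in\mathcal M_0(\U)$ and $h^{-1}:\R\to\R$ is uniformly continuous, then $\mu_{G\circ H^{-1}}\in\mathcal M_0(\U)$.
\end{enumerate}
\end{theorem}

The argument in \cite{WM} refines those of Semmes \cite{Se} and Cui and Zinsmeister \cite{CZ}. It uses a theorem of Fefferman, Kenig and Pipher \cite{FKP}, the Carleson embedding theorem, the maximal theorem and the reverse H\"older inequality. We replace the first by one application of Stokes' formula, and the other three by one level set decomposition.

The third theorem concerns the barycentric extension $e(h)$ of Douady and Earle \cite{DE}.

\begin{theorem}\label{bary}
For every $h\in\SSR$, the complex dilatation $\mu_{e(h)}$ belongs to $\mathcal M_0(\U)$.
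\end{theorem}

On the circle this is due to Tang, Wei and Shen \cite{TWS}. On the line it is proved in \cite[Theorem 3]{WM} when $h$ and $h^{-1}$ are both uniformly continuous, and the general case is left open there. That proof starts from the heat kernel extension \cite{WM20}, estimates the inverse of $e(h)$ as in \cite{Sh}, and calls on both Theorems \ref{main} and \ref{chain}. We estimate $\mu_{e(h)}$ directly by the deviation of the maps $h_I$ from the identity. Nothing is inverted, so uniform continuity plays no role.

Section 2 fixes the definitions and proves the one classical fact about $A_\infty$-weights that we need. Sections 3, 4 and 5 contain the proofs of Theorems \ref{main}, \ref{chain} and \ref{bary}. None of the three theorems is used in the proof of another.

\section{Preliminaries}

The letters $I$ and $J$ denote bounded closed intervals, $|\cdot|$ is the Lebesgue measure, and $cI$ is the interval concentric with $I$ of length $c|I|$. Limits as $|I|\to0$ are uniform in the position of $I$. We write $X\lesssim Y$ if $X\le CY$ with $C$ independent of the points and intervals involved, and $X\asymp Y$ if also $Y\lesssim X$.

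\subsection{Strongly quasisymmetric and strongly symmetric maps}

\begin{definition}
An increasing homeomorphism $h$ of $\R$ onto itself is {\it strongly quasisymmetric}, written $h\in\SQS$, if there are $C,\alpha>0$ such that
\begin{equation}\label{Ainf}
\frac{|h(E)|}{|h(I)|}\le C\left(\frac{|E|}{|I|}\right)^{\alpha}
\end{equation}
for all intervals $I$ and Borel sets $E\subset I$. Equivalently, $h$ is locally absolutely continuous and $h'$ is an $A_\infty$-weight. Such an $h$ is {\it strongly symmetric}, written $h\in\SSR$, if $u=\log h'$ lies in ${\rm VMO}(\R)$. This means that the mean oscillation
$$
\frac1{|I|}\int_I\Bigl|u(x)-\frac1{|I|}\int_I u\Bigr|\,dx
$$
is bounded and tends to $0$ as $|I|\to0$.
\end{definition}

The next fact is due to Coifman and Fefferman \cite{CF}, and the proof of Theorem \ref{main} in \cite{WM} relies on it as well. We recall the standard argument, so that our proof starts from the definitions.

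\begin{proposition}\label{group}
$\SQS$ is a group under composition.
\end{proposition}

\begin{proof}
Condition \eqref{Ainf} clearly passes to compositions. Let $h$ satisfy it, put $k=h^{-1}$, and choose $\delta\in(0,1)$ with $C\delta^\alpha<1/2$. If $F\subset J$ and $|F|\le|J|/2$, then \eqref{Ainf} applied to $k(J\setminus F)$ gives $|k(F)|\le(1-\delta)|k(J)|$.

Now let $F\subset J$ be open with $|F|\le|J|/4$. The maximal dyadic subintervals of $J$ in which $F$ has density greater than $1/4$ cover $F$, and the density in each is at most $1/2$. The interior $F_1$ of their union therefore satisfies $|F_1|\le4|F|$ and $|k(F)|\le(1-\delta)|k(F_1)|$. By iteration, $|F|\le4^{-n}|J|$ implies $|k(F)|\le(1-\delta)^n|k(J)|$. Thus $k$ satisfies an inequality of the form \eqref{Ainf} for open sets, and hence for Borel sets.
\end{proof}

\subsection{Carleson measures}

For $\mu\in L^\infty(\U)$ and $r>0$ we put
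$$
d\lambda_\mu=|\mu(z)|^2\frac{dxdy}{y},\qquad Q_I=I\times(0,|I|],\qquad
N_\mu(r)=\sup_{|I|\le r}\frac{\lambda_\mu(Q_I)}{|I|}.
$$

\begin{definition}
The space $\mathcal M(\U)$ consists of all $\mu$ such that $\|\mu\|_\infty<1$ and $N_\mu$ is bounded. Its subset $\mathcal M_0(\U)$ is defined by the further condition $N_\mu(r)\to0$ as $r\to0$.
\end{definition}

\section{Total variation: Proof of Theorem \ref{main}}

For $h\in\SQS$ and $I=[a,b]$, define a homeomorphism $h_I$ of $[0,1]$ by
$$
h_I(s)=\frac{h(a+s|I|)-h(a)}{|h(I)|}.
$$
We denote its derivative by $h_I'$ and the norm of $L^1[0,1]$ by $\|\cdot\|_1$, so that $\|h_I'\|_1=1$.

The following lemma is a variant of the descriptions of VMO by weights in Sarason \cite[Theorem 2]{Sa} and Korey \cite{Ko}. Because \eqref{Ainf} is given in advance, it follows from Vitali's theorem: a uniformly integrable sequence on $[0,1]$ converges in $L^1$ if and only if it converges in measure.

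\begin{lemma}\label{vitali}
Let $h\in\SQS$. Then $\sup_I\|\log h_I'\|_1<\infty$, and the following are equivalent:
\begin{enumerate}
\item[(a)] $h\in\SSR$;
\item[(b)] $\|h_I'-1\|_1\to0$ as $|I|\to0$;
\item[(c)] $\|\log h_I'\|_1\to0$ as $|I|\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{Ainf} for $h$ and $h^{-1}$, there are $C,\alpha>0$ independent of $I$ such that
\begin{equation}\label{two}
|h_I(E)|\le C|E|^\alpha,\qquad |E|\le C|h_I(E)|^\alpha\qquad(E\subset[0,1]).
\end{equation}
By the first inequality, the functions $h_I'$ are uniformly integrable. The set $\{h_I'>e^t\}$ and the image of $\{h_I'<e^{-t}\}$ under $h_I$ both have measure at most $e^{-t}$, so the second inequality gives
$$
|\{|\log h_I'|>t\}|\le e^{-t}+Ce^{-\alpha t}.
$$
Hence the functions $\log h_I'$ are bounded in $L^1$ and uniformly integrable. By Vitali's theorem, (b) and (c) are both equivalent to $h_I'\to1$ in measure.

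The mean oscillation $\varepsilon_I$ of $\log h'$ on $I$ equals that of $\log h_I'$ on $[0,1]$, so $\varepsilon_I\le2\|\log h_I'\|_1$. Thus (c) implies (a). Conversely, suppose that $\varepsilon_I\to0$, and write $\varepsilon_I=\|\log(c_Ih_I')\|_1$ with $c_I>0$. The set $E_I=\{|\log(c_Ih_I')|\le\sqrt{\varepsilon_I}\}$ has measure at least $1-\sqrt{\varepsilon_I}$. Therefore $c_I\int_{E_I}h_I'\to1$, while $\int_{E_I}h_I'\to1$ by uniform integrability. It follows that $c_I\to1$, and so $h_I'\to1$ in measure.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The map $f=g\circ h^{-1}$ lies in $\SQS$ by Proposition \ref{group}. Given an interval $J$, let $I=h^{-1}(J)$. Then $(f_J-{\rm id})\circ h_I=g_I-h_I$. The absolutely continuous functions $f_J-{\rm id}$ and $g_I-h_I$ thus have the same total variation, that is,
$$
\|f_J'-1\|_1=\|g_I'-h_I'\|_1\le\|g_I'-1\|_1+\|h_I'-1\|_1.
$$
If $|J|\to0$, then $|I|\to0$ by the uniform continuity of $h^{-1}$, and the right-hand side tends to $0$ by Lemma \ref{vitali}. The same lemma now gives $f\in\SSR$.
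\end{proof}

\section{Composition of quasiconformal maps: Proof of Theorem \ref{chain}}

For $z=x+iy\in\U$ let $I_z=[x-y,x+y]$. If $H$ is a $K$-quasiconformal homeomorphism of $\U$ onto itself whose boundary map $h$ fixes $\infty$, then
\begin{equation}\label{geom}
{\rm Im}\,H(z)\asymp|h(I_z)|,\qquad |H(z)-h(t)|\le A\,{\rm Im}\,H(z)\quad(t\in I_z),
\end{equation}
with constants depending only on $K$. Indeed, composing with affine maps on both sides, we may assume that $z=i$ and $h(\pm1)=\pm1$. The $K$-quasiconformal self-maps of $\U$ fixing $-1$, $1$ and $\infty$ form a compact family (see \cite{Ah}), so $H(i)$ stays in a compact subset of $\U$.

We need two lemmas. The first could be quoted from \cite[Theorem 2.3]{FKP}, but for bi-Lipschitz maps it comes from a pointwise identity. Integration by parts has been used in a similar spirit to estimate the logarithm of the ratio of a Green function to a distance function; see \cite{DFM}.

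\begin{lemma}\label{stokes}
Let $H$ be as in Theorem \ref{chain}, with $h(\infty)=\infty$ and $\mu_H\in\mathcal M(\U)$. Then there is $\theta<1$ such that, for all intervals $I$ and Borel sets $E\subset I$,
\begin{equation}\label{half}
|E|\le|I|/2\quad\Longrightarrow\quad|h(E)|\le\theta|h(I)|.
\end{equation}
\end{lemma}

\begin{proof}
Composition with affine maps changes neither $\sup N_{\mu_H}$ nor the bi-Lipschitz constant $L$, so we may assume that $I=h(I)=[0,1]$. Write $H=u+iv$, $p=yH_z/v$ and $q=yH_{\bar z}/v$. Almost everywhere we have $|q|\le L|\mu_H|$ and
$$
\frac{yu_x}{v}={\rm Re}\,(p+q),\quad \frac{yv_y}{v}={\rm Re}\,(p-q),\quad
\frac{y^2(u_xv_y-u_yv_x)}{v^2}=|p|^2-|q|^2.
$$
Consequently,
\begin{align*}
d\Bigl(\frac yv\,du\Bigr)&=\frac{|p|^2-|q|^2-{\rm Re}\,(p+q)}{y}\,dx\wedge dy\\
&=\Bigl(\frac{\partial}{\partial y}\log\frac vy+\frac{|p-1|^2-|q|^2}{y}\Bigr)dx\wedge dy.
\end{align*}
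The functions $u$ and $y/v$ are locally Lipschitz, so Stokes' formula applies on $[0,1]\times[\varepsilon,1]$. Along the boundary $|(y/v)\,du|\le L|dz|$. Dropping the term $|p-1|^2$, we obtain
$$
\int_0^1\Bigl(\log v(x+i)-\log\frac{v(x+i\varepsilon)}{\varepsilon}\Bigr)dx\le4L+L^2\sup N_{\mu_H}.
$$

Put $\omega_\varepsilon(x)=(h(x+\varepsilon)-h(x-\varepsilon))/(2\varepsilon)$. By \eqref{geom}, we have $v(x+i)\gtrsim1$ and $v(x+i\varepsilon)/\varepsilon\lesssim\omega_\varepsilon(x)$ on $[0,1]$. Hence $-\int_0^1\log\omega_\varepsilon$ is bounded above. As $\varepsilon\to0$, we have $\int_0^1\omega_\varepsilon\to1$ and $\omega_\varepsilon\to h'$ almost everywhere. Fatou's lemma for the positive functions $\omega_\varepsilon-\log\omega_\varepsilon$ yields
$$
\int_0^1(h'-\log h')\,dx\le B,
$$
where $B$ depends only on $L$ and $\sup N_{\mu_H}$. So $h'\ge e^{-4B}$ outside a set of measure at most $1/4$. If $|E|\le1/2$, then $|h(I\setminus E)|\ge\int_{I\setminus E}h'\ge e^{-4B}/4$, which proves \eqref{half}.
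\end{proof}

The second lemma is the weighted estimate that underlies \cite{Se}, \cite{CZ} and \cite{WM}. We derive it from \eqref{half} by the familiar self-improvement device that goes back to John and Nirenberg \cite{JN}. On the line, it suffices to take the components of one open set.

\begin{lemma}\label{weighted}
Let $h$ be an increasing homeomorphism of $\R$ satisfying \eqref{half}. For every $\mu\in L^\infty(\U)$ and every interval $J$,
$$
\iint_{\{z:\,I_z\subset J\}}\frac{|h(I_z)|}{|I_z|}\,d\lambda_\mu(z)\le\frac{4}{1-\theta}\,N_\mu(|J|)\,|h(J)|.
$$
\end{lemma}

\begin{proof}
By monotone convergence we may assume that $\mu$ has compact support in $\U$. We may also assume that $N=N_\mu(|J|)$ is positive. For $I\subset J$, set
$$
S_I(t)=\iint_{\{z:\,t\in I_z\subset I\}}\frac{d\lambda_\mu(z)}{|I_z|}.
$$
These functions are continuous on $\R$ and uniformly bounded, and $S_I$ vanishes outside $I$. By Fubini's theorem, $\int S_I\,dt\le\lambda_\mu(Q_I)\le N|I|$, and the integral to be estimated is $\int S_J\,dh$. It is therefore enough to bound the finite number
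$$
X=\sup_{I\subset J}\frac1{|h(I)|}\int S_I\,dh.
$$

The open set $E=\{S_I>2N\}\subset I$ has measure at most $|I|/2$. Let $t$ lie in a component $(a,b)$ of $E$. An interval containing $t$ either lies in $[a,b]$ or contains $a$ or $b$. Hence
$$
S_I(t)\le S_{[a,b]}(t)+S_I(a)+S_I(b)\le S_{[a,b]}(t)+4N.
$$
Integrating over each component and over $I\setminus E$, we get
$$
\int S_I\,dh\le X|h(E)|+4N|h(I)|\le(\theta X+4N)|h(I)|.
$$
Thus $X\le\theta X+4N$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{chain}]
In (2), the hypothesis includes $h(\infty)=\infty$. In (1), we may arrange this by composing $H$ on the left with a M\"obius automorphism of $\U$, since the Carleson condition is M\"obius invariant \cite[Lemma VI.3.3]{Ga}.

Let $\mu=\mu_G-\mu_H$, so that $N_\mu\le2N_{\mu_G}+2N_{\mu_H}$. The chain rule, the Lipschitz bound for the Jacobian, and \eqref{geom} give
$$
|\mu_{G\circ H^{-1}}\circ H|\le\frac{|\mu|}{1-\|\mu_H\|_\infty},\qquad
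\frac{{\rm Jac}\,H(z)}{{\rm Im}\,H(z)}\le L^2\,\frac{{\rm Im}\,H(z)}{y^2}\lesssim\frac{|h(I_z)|}{y\,|I_z|}.
$$
Given $I$, put $J=h^{-1}((2A+1)I)$. By \eqref{geom}, $H(z)\in Q_I$ implies $I_z\subset J$. A change of variables and Lemmas \ref{stokes} and \ref{weighted} now yield
$$
\lambda_{\mu_{G\circ H^{-1}}}(Q_I)\lesssim\iint_{\{z:\,I_z\subset J\}}\frac{|h(I_z)|}{|I_z|}\,d\lambda_\mu(z)\lesssim N_\mu(|J|)\,|I|.
$$
This proves (1). If $h^{-1}$ is uniformly continuous, then $|J|\to0$ as $|I|\to0$, and (2) follows.
\end{proof}

\section{Barycenters and three-point ratios: Proof of Theorem \ref{bary}}

Let $m$ be the normalized length on the unit circle $\mathbb S$, and let $\gamma_w(\zeta)=(\zeta-w)/(1-\bar w\zeta)$ for $w$ in the unit disk $\mathbb D$. We use the following results of Douady and Earle \cite{DE}. For a sense-preserving homeomorphism $\varphi$ of $\mathbb S$ and $z\in\mathbb D$, the equation
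$$
\Xi(z,w):=\int_{\mathbb S}\gamma_w(\varphi(\zeta))\,\frac{1-|z|^2}{|\zeta-z|^2}\,dm(\zeta)=0
$$
has a unique solution $w=e(\varphi)(z)$ in $\mathbb D$. The map $e(\varphi)$ is a sense-preserving diffeomorphism of $\mathbb D$, and it is quasiconformal if $\varphi$ is quasisymmetric. The operator $e$ commutes with composition by M\"obius automorphisms on either side.

On the line, $e(h)=T^{-1}\circ e(T\circ h\circ T^{-1})\circ T$, where $T(z)=(z-i)/(z+i)$. Every $h\in\SQS$ is quasisymmetric, by \eqref{two} for the two halves of $[0,1]$. So $\|\mu_{e(h)}\|_\infty<1$, and only the Carleson condition is at issue.

\begin{lemma}\label{perturb}
There is an absolute constant $C$ such that every sense-preserving homeomorphism $\varphi$ of $\mathbb S$ satisfies
$$
|\mu_{e(\varphi)}(0)|\le C\int_{\mathbb S}|\varphi(\zeta)-\zeta|\,dm(\zeta).
$$
\end{lemma}

\begin{proof}
Call the integral $\varepsilon$. Since $|\mu_{e(\varphi)}(0)|<1$, we may assume that $\varepsilon$ is small. If $\varphi$ is replaced by the identity, then $\Xi(z,w)$ becomes $\gamma_w(z)$ by the Poisson formula. For $|w|\le1/2$, the function $\gamma_w(\zeta)$ and its derivatives in $w$ and $\bar w$ are uniformly Lipschitz in $\zeta\in\mathbb S$. Hence $\Xi(z,w)-\gamma_w(z)$ and its first derivatives are $O(\varepsilon)$ for $|z|,|w|\le1/2$.

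In particular, the map $w\mapsto w+\Xi(0,w)$ is $O(\varepsilon)$ on the disk $|w|\le1/2$, and it has a fixed point there by Brouwer's theorem. This point is $w_0=e(\varphi)(0)$, so $w_0=O(\varepsilon)$. At $(0,w_0)$ the differential of $\gamma_w(z)$ is $(1-|w_0|^2)dz-dw$, and so that of $\Xi$ is $dz-dw+O(\varepsilon)$. Differentiating $\Xi(z,e(\varphi)(z))=0$, we find that the differential of $e(\varphi)$ at $0$ differs from the identity by $O(\varepsilon)$.
\end{proof}

Fix $h\in\SQS$. For $J=[x,x+r]$ and $0<s<1$, put $\Delta_s(x,r)=|h_J(s)-s|$ and
$$
D(x,r)=-\int_0^1\log h_J'=\log\frac{|h(J)|}{|J|}-\frac1{|J|}\int_J\log h'.
$$
Then $D\ge0$ by Jensen's inequality. Let $\eta(\ell)$ be the supremum of $D(x,r)$ over $x\in\R$ and $r\le\ell$. By Lemma \ref{vitali}, the function $\eta$ is bounded, and $\eta(\ell)\to0$ as $\ell\to0$ if $h\in\SSR$.

The next lemma uses the telescoping of logarithms of averages, known from the summation conditions for weights in \cite{FKP} and \cite{Bu}. For $s=1/2$, the resulting Carleson condition is in Gonz\'alez and Nicolau \cite{GN}, and its vanishing form is in Liu, Tao and Wei \cite{LTW}. We need a bound that is uniform in $s$.

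\begin{lemma}\label{telescope}
For $0<s<1$ we have $\Delta_s(x,r)^2\le\eta(r)$, and for every interval $I$,
$$
\iint_{Q_I}\Delta_s(x,r)^2\,\frac{dxdr}{r}\le\eta(|I|)\,|I|.
$$
\end{lemma}

\begin{proof}
Let $s'=1-s$ and $\sigma=h_{[x,x+r]}(s)$. The integrals of $\log h'$ cancel in the expression
\begin{align*}
D(x,r)-sD(x,sr)-s'D(x+sr,s'r)&=s\log\frac s\sigma+s'\log\frac{s'}{1-\sigma}\\
&=\int_s^\sigma\frac{\tau-s}{\tau(1-\tau)}\,d\tau\ge2\Delta_s(x,r)^2.
\end{align*}
(The last step is Pinsker's inequality, and follows from $\tau(1-\tau)\le1/4$.) As $D\ge0$, this proves the first assertion.

Let $\ell=|I|$ and $\Phi(r)=\int_ID(x,r)\,dx$, so that $0\le\Phi(r)\le\eta(\ell)\ell$ for $r\le\ell$. Translating $I$ by $sr$ changes the integral of $D(\cdot,s'r)$ by at most $\eta(\ell)r$. Hence
$$
2\int_I\Delta_s(x,r)^2dx\le s\bigl(\Phi(r)-\Phi(sr)\bigr)+s'\bigl(\Phi(r)-\Phi(s'r)\bigr)+\eta(\ell)r.
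$$
For $0<\varepsilon<\ell$,
$$
s\int_\varepsilon^\ell\bigl(\Phi(r)-\Phi(sr)\bigr)\frac{dr}r\le s\int_{s\ell}^\ell\Phi(r)\frac{dr}{r}\le\eta(\ell)\ell\, s\log\frac1s\le\frac{\eta(\ell)\ell}2,
$$
and the same holds for $s'$. Adding the three terms and letting $\varepsilon\to0$ gives the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bary}]
For $z=x+iy\in\U$, let
$$
k_z(t)=\frac{h(x+ty)-h(x)}{h(x+y)-h(x)}.
$$
Conformal naturality gives $|\mu_{e(h)}(z)|=|\mu_{e(k_z)}(i)|$. Under $\zeta=T(t)$, the measure $m$ becomes $dt/(\pi(1+t^2))$. Thus, by Lemma \ref{perturb} and the Cauchy--Schwarz inequality,
\begin{equation}\label{point}
|\mu_{e(h)}(z)|^2\lesssim\int_\R|T(k_z(t))-T(t)|^2\,\frac{dt}{1+t^2}.
\end{equation}

Fix $t\ne0,1$. Let $J$ be the smallest interval containing $x$, $x+y$ and $x+ty$, and let $s\in(0,1)$ be the relative position in $J$ of the middle one of these points. Then
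$$
J=[x-\beta r,\,x-\beta r+r],\qquad r=\kappa y,
$$
where $s$, $\beta\in[0,1]$ and $\kappa\in[1,1+|t|]$ depend only on $t$. Moreover, $t=M(s)$ and $k_z(t)=M(h_J(s))$, where $M(\tau)$ is $\tau$, $1/\tau$ or $\tau/(\tau-1)$ according as $0<t<1$, $t>1$ or $t<0$. Each of the three maps $T\circ M$ is a M\"obius transformation with a non-real pole, and so is Lipschitz on $[0,1]$. Therefore, with an absolute constant,
$$
|T(k_z(t))-T(t)|\lesssim\Delta_s(x-\beta r,r).
$$

Let $I$ have length $\ell$. We use the second assertion of Lemma \ref{telescope} on $3I$ for $r\le\ell$, and the first for $r>\ell$. This gives
\begin{align*}
\iint_{Q_I}|T(k_z(t))-T(t)|^2\,\frac{dxdy}y
&\lesssim\int_0^{\kappa\ell}\!\!\int_I\Delta_s(x-\beta r,r)^2\,\frac{dxdr}r\\
&\le3\ell\,\eta(3\ell)+\ell\,\eta(\kappa\ell)\log\kappa.
\end{align*}
By \eqref{point} and Fubini's theorem,
\begin{equation}\label{final}
\frac{\lambda_{\mu_{e(h)}}(Q_I)}{|I|}\lesssim\eta(3\ell)+\int_\R\eta\bigl((1+|t|)\ell\bigr)\,\frac{\log(1+|t|)}{1+t^2}\,dt.
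\end{equation}
The right-hand side is bounded because $\eta$ is. For $h\in\SSR$ it tends to $0$ as $\ell\to0$, by dominated convergence. Hence $\mu_{e(h)}\in\mathcal M_0(\U)$.
\end{proof}

\begin{remark}
Inequality \eqref{final} holds for every $h\in\SQS$ with an absolute constant. It therefore also gives the theorem of Cui and Zinsmeister \cite{CZ} that $\mu_{e(h)}\in\mathcal M(\U)$ for such $h$, with Carleson norm at most an absolute multiple of $\sup\eta$.
\end{remark}

\end{document}
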